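\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\title{Bi-martingale envelopes and the prescribed Jacobian inequality}
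\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the prescribed Jacobian inequality $\det D\phi\ge f$ with identity boundary values in every dimension, for data $f\geq 0$ whose average is less than one. Bounded data admit bi-Lipschitz solutions. Data in $L^p$, $p>1$, admit a homeomorphic solution that has a Lipschitz inverse and lies in $W^{1,q}$ for all $q<p$, whereas $q>p$ is impossible in general. Earlier results, due to Fischer and Kneuss, cover the plane and the range $q<(p+1)/2$. The construction rests on a potential with Lipschitz gradient, obtained by alternating the two convexifications that underlie bi-martingale optimal transport. As an application, we derive the spatial equilibrium equations of nonlinear elasticity in any dimension for energies that blow up arbitrarily fast under compression.
\end{abstract}

\section{Introduction}

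\subsection{Three questions on volume distortion}

We begin with three related questions about the Jacobian determinant. Unless stated otherwise, $d\ge2$ and $\Omega\subset\Rd$ is a bounded connected open set with $C^2$ boundary. A \emph{deformation} of $\Omega$ is a homeomorphism of $\Rd$ that equals the identity outside $\Omega$.

\bigskip
\noindent\textit{The Jacobian equation}
\medskip

Let $f$ be a positive function with $\int_\Omega f=|\Omega|$. For smooth data, a deformation with $\det D\phi=f$ is provided by the theorems of Moser \cite{moser} and Dacorogna--Moser \cite{DM}. For rough data the gain of one derivative fails. Burago--Kleiner \cite{BK} and McMullen \cite{mcmullen} constructed densities, bounded above and away from zero, that are not Jacobians of bi-Lipschitz maps. Rivi\`ere and Ye \cite{RY} obtained H\"older continuous solutions for such data. For $f\in L^p$, Guerra, Koch and Lindberg \cite{GKL} showed that generically there is no solution in the space $W^{1,dp}$ suggested by scaling. Lipschitz solvability up to a small exceptional set, with respect to a singular measure, was studied recently in \cite{DMM}.

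\bigskip
\noindent\textit{The Jacobian inequality}
\medskip

Suppose that some volume is left to spare, namely
\begin{equation}\label{eq:slack}
f\ge0,\qquad \int_\Omega f\,dx<|\Omega|.
\end{equation}
One then asks for a deformation $\phi$ with
\begin{equation}\tag{JI}\label{JI}
\det D\phi\ge f\qquad\text{a.e. in }\Omega.
\end{equation}
Fischer and Kneuss \cite{FK} solved this problem for $d=2$. They found bi-Lipschitz solutions for $f\in L^\infty$, and bi-Sobolev solutions of class $W^{1,q}$ for $f\in L^p$ and $1<q<(p+1)/2$. Their building block is a map that stretches a given small set. It is derived from the covering theorem of Alberti, Cs\"ornyei and Preiss \cite{ACP}, a planar result. To our knowledge, the case $d\ge3$ has remained open even for bounded data, and the best exponent $q$ has not been determined in any dimension.

The difficulty is already present in the linearized problem. To stretch a measurable set $E$, one needs a small Lipschitz field whose divergence is at least one on $E$. The gradient of the Newtonian potential of $\mathbf 1_E$ will not do, because its derivative is in general unbounded.

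\bigskip
\noindent\textit{Equilibrium equations in nonlinear elasticity}
\medskip

Ball \cite{ball} proved that minimizers of $\int_\Omega W(Dy)\,dx$ satisfy the spatial form of the equilibrium equations, provided that
\begin{equation}\label{eq:ball}
|DW(F)F^T|\le K\big(1+W(F)\big).
\end{equation}
This condition excludes terms such as $\exp(1/\det F)$, for which a smooth variation that compresses the body slightly can have infinite energy. In \cite{FK} stretching maps were used to correct the variations, and the equations were obtained for a planar model with fast blow-up. The restriction to two dimensions has the same origin as above.

\subsection{Bi-martingale envelopes as the common tool}

Put $\omega(z)=\frac12|z|^2$. In the bi-martingale optimal transport of Bo{\l}botowski \cite{bol}, which builds on the duality theory of Bo{\l}botowski and Bouchitt\'e \cite{BB}, two measures are spread by two martingales until they coincide. For the quadratic cost, the dual variable is one potential $u$ with $\lip(\nabla u)\le1$. Equivalently, both functions
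\[
\varphi=\tfrac12(\omega+u),\qquad \psi=\tfrac12(\omega-u)
\]
are convex, one for each martingale, and the optimal coupling map is $\nabla\varphi(x)+\nabla\psi(y)$. We borrow two features of this structure. The first is that $\nabla\psi$ is both the gradient of a convex function and a $1$-Lipschitz map, as exploited in \cite[Section 6]{bol}. The second is that convexifying one of the two functions does not destroy the convexity of the other, which is the mechanism behind the duality.

Here no marginals are prescribed. We fix an open set $G$ and let the two martingales act in turn on a function $\psi$:
\begin{equation}\label{eq:ST}
\begin{aligned}
S\psi(z)&=\sup\Big\{\int\psi\,d\lambda-\tfrac12\var(\lambda)\ :\ [\lambda]=z,\ \lambda(G)=0\Big\},\\
T\psi(z)&=\inf\Big\{\int S\psi\,d\lambda\ :\ [\lambda]=z\Big\}.
\end{aligned}
\end{equation}
Above, $\lambda$ ranges over finitely supported probabilities, with barycentre $[\lambda]$ and variance $\var(\lambda)$. The first martingale must leave $G$ and pays for its variance. The second one moves freely. Approximate fixed points of $T$ lead to a potential whose Hessian constraint is saturated throughout $G$.

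\begin{theorem}\label{thm:potential}
Let $G\subset\Rd$ be open, with $|G|<|B_R|$. There is a function $\psi$ such that $\psi$ and $\omega-\psi$ are convex, $|\nabla\psi|\le R$, and $\id-\nabla\psi$ maps $\Rd\setminus G$ onto $\Rd$. Moreover,
\[
0\preceq D^2\psi\preceq\Id\quad\text{a.e. in }\Rd,\qquad\quad \Delta\psi\ge1\quad\text{a.e. in }G.
\]
\end{theorem}

The map $\id+\nabla\psi$ thus at least doubles volume on $G$, shortens no distance, and lengthens none by a factor greater than two. The agreement of these two factors is what produces the optimal Sobolev exponent below.

\subsection{The Jacobian inequality in every dimension}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Assume that $f$ satisfies \eqref{eq:slack} and that $\int_\Omega f\log^a(e+f)\,dx<\infty$ for some $a>2d$. Then \eqref{JI} is solved by a deformation $\phi\in W^{1,1}(\Omega;\Rd)$ with the following properties:
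\begin{enumerate}[label=(\roman*)]
\item $\phi^{-1}$ is Lipschitz, and $|\phi(A)|=\int_A\det D\phi\,dx$ for every Borel set $A\subset\Omega$;
\item $\phi\in W^{1,p}(\Omega;\Rd)$ for every $p\in[1,\infty)$ such that $\int_\Omega f^p\log^a(e+f)\,dx<\infty$;
\item if $f$ is bounded, then $\phi$ is bi-Lipschitz.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Lp}
Let $1<p<\infty$. For every $f\in L^p(\Omega)$ satisfying \eqref{eq:slack}, there is a deformation with Lipschitz inverse that solves \eqref{JI} and belongs to $W^{1,q}$ for all $q<p$. For some such $f$, no deformation solving \eqref{JI} belongs to $W^{1,q}$ for any $q>p$.
\end{corollary}

The first assertion is immediate from Theorem \ref{thm:main}. The second is proved in Example \ref{ex:sharp}.

\begin{remark}
Let us compare these statements with the earlier ones.
\begin{itemize}
\item[(a)] The dimension is arbitrary. In the plane, the range $q<(p+1)/2$ of \cite{FK} is enlarged to $q<p$, and the inverse map becomes Lipschitz.
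\item[(b)] The strict inequality in \eqref{eq:slack} is needed. If $\int_\Omega f=|\Omega|$, then \eqref{JI} forces $\det D\phi=f$, and (iii) fails by \cite{BK,mcmullen}.
\item[(c)] We do not know whether $f\in L^p$ alone gives a solution in $W^{1,p}$. Our proof reaches this endpoint only with the logarithmic factor in (ii).
\end{itemize}
\end{remark}

\subsection{Equilibrium equations under fast blow-up}

Fix numbers $0\le m<t_0$ and $K>0$. We consider stored energies
\[
W(F)=W_0(F)+h(\det F)\quad\text{if }\det F>m,\qquad W(F)=+\infty\quad\text{otherwise},
\]
under two assumptions:
\begin{enumerate}
\item[(H1)] $W_0\ge0$ is of class $C^1$ on $\{\det F>0\}$ and satisfies \eqref{eq:ball};
\item[(H2)] $h\ge0$ is of class $C^1$ on $(m,\infty)$, it is non-increasing on $(m,t_0]$, and $t|h'(t)|\le K(1+h(t))$ for $t\ge t_0$.
\end{enumerate}
Nothing restricts the growth of $h(t)$ as $t\searrow m$. We write $I(y)=\int_\Omega W(Dy)\,dx$.

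\begin{theorem}\label{thm:elastic}
Let $D\subset\Rd$ be open, and let $y\in W^{1,1}(\Omega;\Rd)$ have $I(y)<\infty$. Assume that $I(\phi\circ y)\ge I(y)$ for every bi-Lipschitz homeomorphism $\phi$ of $\Rd$ that equals the identity outside a compact subset of $D$. Then the stress $\Sigma=DW(Dy)Dy^T$ is integrable on $y^{-1}(D')$ for every $D'\Subset D$, and
\begin{equation}\label{eq:equilibrium}
\int_\Omega\Sigma:D\xi(y)\,dx=0\qquad\forall\,\xi\in C^1_c(D;\Rd).
\end{equation}
\end{theorem}

The hypothesis holds, for instance, if $y$ minimizes $I$ among Sobolev homeomorphisms of $\Omega$ onto $D$ with given boundary values. The theorem concerns the spatial equations only. It does not give the Euler--Lagrange equations in the reference configuration.

\subsection{Organization of the paper}

Section \ref{sec:notation} lists the notation and the classical facts that we use. Theorem \ref{thm:potential} is proved in Section \ref{sec:envelopes}. In Section \ref{sec:stretch} we localize the potential and adapt it to the boundary. The resulting maps are composed in Section \ref{sec:JI} to prove Theorem \ref{thm:main}. Section \ref{sec:elastic} contains the proof of Theorem \ref{thm:elastic}, and Section \ref{sec:examples} gives examples.

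\subsection{Additional remarks on related constructions}

The covering theorem of \cite{ACP} is closely tied to Laczkovich's problem of mapping a set of positive measure onto a cube by a Lipschitz map. G\'asp\'ar \cite{gaspar} recently solved that problem in all dimensions, working with proximal maps. The map $\id-\nabla\psi$ in Theorem \ref{thm:potential} is also a proximal map, and it can be used for the same purpose. We therefore claim no priority for the existence of such contractions, and we prove Theorem \ref{thm:potential} in full as a tool. The contributions of this paper are Theorem \ref{thm:main}, Corollary \ref{cor:Lp} and Theorem \ref{thm:elastic}.

Several other ingredients are borrowed. Composing stretching maps, and using them to correct variations, are ideas of \cite{FK}. The counting of slopes in Section \ref{sec:envelopes} is the Alexandrov--Bakelman--Pucci argument, combined with the vanishing discount method of ergodic control. Concentrating the data near the boundary to limit regularity is an idea of \cite{GKL}.

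\section{Notation and basic facts}\label{sec:notation}

\begin{itemize}
\item $B(x,r)$ is an open ball and $B_r=B(0,r)$. The Lebesgue measure of $A$ is $|A|$. We write $\lip(\cdot)$ for the Lipschitz constant and $\|\cdot\|$ for the operator norm.
\item $\HH$ is the convex set of symmetric matrices $H$ with $0\preceq H\preceq\Id$.
\item Let $\Gamma\subset\Rd$ have convex hull $\Rd$, and let $g:\Gamma\to\R$ have an affine minorant. We put
\[
\co_\Gamma g(z)=\inf\Big\{\int g\,d\lambda\ :\ \lambda\text{ a finitely supported probability on }\Gamma,\ [\lambda]=z\Big\}.
\]
This is the largest convex function on $\Rd$ lying below $g$ on $\Gamma$. It is finite, and it is the supremum of the affine minorants of $g$. We abbreviate $\co=\co_{\Rd}$.
\end{itemize}

The following facts are standard.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:C11} If $\psi$ and $\omega-\psi$ are convex, then $\psi$ is differentiable, $\lip(\nabla\psi)\le1$, and $D^2\psi\in\HH$ a.e. A $1$-Lipschitz map of $\Rd$ does not increase Lebesgue measure.

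\item\label{F:glue} Let $V$ be continuous on $\Rd$ and zero outside an open set $Z$. If $V$ is locally Lipschitz in $Z$ with bounded derivative, then it is Lipschitz on $\Rd$, and $DV=0$ a.e. outside $Z$.

\item\label{F:homeo} A continuous injection of $\Rd$ into itself that equals the identity outside $\Omega$ is a deformation. Indeed, its image is closed, and it is open by invariance of domain.

\item\label{F:area} (Area formula \cite{hajlasz}.) For $y\in W^{1,1}(\Omega;\Rd)$ there is a set $\Omega_y$ of full measure, a countable union of sets on which $y$ is Lipschitz, such that
\[
\int_A|\det Dy|\,dx=\int_{\Rd}\#\big(A\cap y^{-1}(z)\big)\,dz\qquad\text{for measurable }A\subset\Omega_y.
\]
If $y$ is a homeomorphism, it follows that $|y(A)|\ge\int_A|\det Dy|$ for Borel $A\subset\Omega$. If $\det Dy\neq0$ a.e., then preimages of null sets are null, and $D(U\circ y)=DU(y)Dy$ a.e. for every Lipschitz map $U$.

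\item\label{F:whitney} (Whitney partition \cite{stein}.) If $Z$ is open and has finite measure, there are balls $B^j=B(x_j,r_j)$ with $2r_j=\dist(x_j,\Rd\setminus Z)$, locally finite in $Z$ and with overlap at most $C_d$. There are also functions $0\le\eta_j\in C_c^\infty(B^j)$ with $\sum_j\eta_j=1$ on $Z$ and $|\nabla\eta_j|\le C_d/r_j$. The constant $C_d\geq1$ depends only on $d$.

\item\label{F:moser} (Moser's theorem \cite{moser,DM}.) Let $g>0$ satisfy $g-1\in C_c^\infty(\Omega)$ and $\int_\Omega g=|\Omega|$. Then there is a smooth diffeomorphism $\Theta$, equal to the identity outside a compact subset of $\Omega$, with $\det D\Theta=g$.
\end{enumerate}

Since $\partial\Omega$ is of class $C^2$, so is the distance to it in a neighbourhood of $\partial\Omega$ in $\overline\Omega$. Truncating this distance smoothly, we fix $d_0\in(0,1]$ and $\varrho\in C^2(\overline\Omega)$ such that
\begin{equation}\label{eq:rho}
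\varrho>0\text{ in }\Omega,\qquad\varrho=0\text{ on }\partial\Omega,\qquad|\nabla\varrho|\le1,\qquad|\nabla\varrho|=1\text{ on }\{\varrho\le d_0\}.
\end{equation}

\section{Two envelopes and a saturated potential}\label{sec:envelopes}

Throughout this section $G$ is open, $|G|<|B_R|$, and $\Gamma=\Rd\setminus G$. Every ball of radius $R$ meets $\Gamma$, so the convex hull of $\Gamma$ is $\Rd$. The operators \eqref{eq:ST} can be written as
\[
S\psi=\omega-\co_\Gamma(\omega-\psi),\qquad T\psi=\co(S\psi).
\]
We let them act on
\[
\XX=\big\{\psi:\Rd\to\R\ :\ \psi\text{ and }\omega-\psi\text{ are convex},\ \ \psi-R|\cdot|\text{ is bounded}\big\}.
\]
This set is convex, and it is complete for the uniform distance. Its elements are $R$-Lipschitz, being convex and bounded above by $R|\cdot|$ plus a constant. It contains
\[
\psi_0(z)=\max_{|v|\le R}\big(\langle v,z\rangle-\omega(v)\big)=\omega(z)-\tfrac12\dist(z,B_R)^2.
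\]

\subsection{Invariance of the class of potentials}

The first lemma is the known fact that convexification preserves semi-concavity, which is also used in \cite{BB}.

\begin{lemma}\label{lem:semiconcave}
If $\chi:\Rd\to\R$ has an affine minorant and $\omega-\chi$ is convex, then $\omega-\co\chi$ is convex.
\end{lemma}

\begin{proof}
For a centred probability $\lambda$ with finite support, $\int\omega(z+v)\,\lambda(dv)=\omega(z)+\int\omega\,d\lambda$. Hence
\[
\omega(z)-\co\chi(z)=\sup_{[\lambda]=0}\Big\{\int(\omega-\chi)(z+v)\,\lambda(dv)-\int\omega\,d\lambda\Big\},
\]
which is a supremum of convex functions of $z$.
\end{proof}

\begin{lemma}\label{lem:T}
For $\psi\in\XX$, the function $S\psi$ is continuous, it equals $\psi$ on $\Gamma$, and
\begin{equation}\label{eq:sandwich}
\psi-2R^2\le T\psi\le S\psi\le\psi.
\end{equation}
The operator $T$ maps $\XX$ into itself and is non-expansive for the uniform distance.
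\end{lemma}

\begin{proof}
The function $\omega-S\psi$ is finite and convex, hence continuous. Since $\omega-\psi$ is convex, we have $\co_\Gamma(\omega-\psi)\ge\omega-\psi$, with equality on $\Gamma$. Thus $S\psi\le\psi$, with equality on $\Gamma$.

Let $\ell$ be an affine function of slope $x$ with $\ell\le\omega-\psi$ on $\Gamma$. Choose $z'\in\Gamma$ with $|z'-x|\le R$. For every $z$,
\begin{align*}
\omega(z)-\ell(z)&\ge\omega(z-x)-\omega(z'-x)+\psi(z')\\
&\ge\tfrac12|z-x|^2-\tfrac12R^2+\psi(z)-R\big(|z-x|+R\big)\ \ge\ \psi(z)-2R^2.
\end{align*}
Taking the infimum over $\ell$ gives $S\psi\ge\psi-2R^2$. The right-hand side is convex, so \eqref{eq:sandwich} follows.

By \eqref{eq:sandwich} and Lemma \ref{lem:semiconcave} we have $T\psi\in\XX$. Finally, $T$ preserves the pointwise order and commutes with the addition of constants, so it is non-expansive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:potential}}

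For $t\in(0,1)$, Banach's fixed point theorem gives $\psi_t\in\XX$ with
\[
\psi_t=T\chi_t,\qquad\text{where}\quad\chi_t=t\psi_t+(1-t)\psi_0.
\]
By \eqref{eq:sandwich} we have $\psi_t\le\chi_t$, and therefore $\psi_t\le\psi_0$.

\medskip
\noindent\emph{Step 1: a lower bound independent of $t$.} By \ref{F:C11}, $|\nabla\psi_t(G)|\le|G|<|B_R|$. We may thus choose $v\in B_R\setminus\nabla\psi_t(G)$. The function $S\chi_t-\langle v,\cdot\rangle$ is continuous, and it is coercive because $|v|<R$. Let $z$ be a minimizer. There is then an affine function $\ell$ of slope $v$ such that $\ell\le S\chi_t$ and $\ell(z)=S\chi_t(z)$. Consequently,
\[
\ell\le\psi_t\le S\chi_t,\qquad\text{with equalities at }z.
\]
In particular $\nabla\psi_t(z)=v$, which forces $z\in\Gamma$. It follows that $\psi_t(z)=S\chi_t(z)=\chi_t(z)$, that is, $\psi_t(z)=\psi_0(z)$. So $\ell$ is the supporting affine function of $\psi_0$ with slope $v$, and $\ell(0)=-\omega(v)$. We conclude that
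\[
-\tfrac12R^2\le\psi_t(0)\le0.
\]

\noindent\emph{Step 2: passage to the limit.} The functions $\psi_t$ are $R$-Lipschitz. By Step 1, there is a sequence $t_n\to1$ along which $\psi_{t_n}$, and hence $\chi_{t_n}$, converge locally uniformly to a function $\psi$. Both $\psi$ and $\varphi:=\omega-\psi$ are convex, and $|\nabla\psi|\le R$.

Fix $x\in\Rd$, and let $z_n$ minimize $\omega-\chi_{t_n}-\langle x,\cdot\rangle$ over the closed set $\Gamma$. The functions $\chi_{t_n}$ are $R$-Lipschitz, so the sequence $z_n$ is bounded. Passing to a subsequence, assume $z_n\to z_*\in\Gamma$. The affine function on the left below is a minorant of $\omega-\chi_{t_n}$ on $\Gamma$. Hence, for all $z\in\Rd$,
\[
(\omega-\chi_{t_n})(z_n)+\langle x,z-z_n\rangle\ \le\ \omega(z)-S\chi_{t_n}(z)\ \le\ \omega(z)-\psi_{t_n}(z).
\]
In the limit, $\varphi(z_*)+\langle x,z-z_*\rangle\le\varphi(z)$. This says that $\nabla\varphi(z_*)=x$, and so $\nabla\varphi(\Gamma)=\Rd$.

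\medskip
\noindent\emph{Step 3: saturation on $G$.} Let $z\in G$ be a point where $\nabla\psi$ is differentiable and $D^2\psi(z)\in\HH$. By Step 2 there is $z_*\in\Gamma$ with $\nabla\varphi(z_*)=\nabla\varphi(z)$, and clearly $z_*\ne z$. As $\varphi$ is convex, its gradient is constant on the segment $[z,z_*]$. Thus $D^2\varphi(z)(z_*-z)=0$, so that $1$ is an eigenvalue of $D^2\psi(z)$. The other eigenvalues are non-negative, whence $\Delta\psi(z)\ge1$. \qed

\section{Stretching a set of small measure}\label{sec:stretch}

The field $\nabla\psi$ neither vanishes on $\partial\Omega$ nor has small support. We now obtain both properties at the price of a small error in the derivative. Connectedness of $\Omega$ is not used in this section.

\begin{proposition}\label{prop:field}
There is a constant $C_0=C_0(\Omega)$ with the following property. Let $0<\eps\le\frac12$, and let $E\subset\Omega$ be measurable with $|E|\le\eps^{2d}/C_0$. Then there are an open set $Z\subset\Omega$, a Lipschitz field $V:\Rd\to\Rd$ and a measurable map $H:\Rd\to\HH$ such that:
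\begin{enumerate}[label=(\roman*)]
\item $V=0$ outside $Z$, $\ |V|\le\eps$, and $|Z|\le C_0\,\eps^{-2d}|E|$;
\item $\|DV-H\|\le\eps$ a.e. in $\Rd$;
\item $\tr H\ge1$ a.e. in $E$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:map}
In this setting, $\Phi=\id+V$ is a bi-Lipschitz deformation with $\Phi(Z)=Z$, and
\[
\lip(\Phi)\le\frac{2}{1-\eps},\qquad\lip(\Phi^{-1})\le\frac1{1-\eps},\qquad\det D\Phi\ge(1-\eps)^d\,(1+\mathbf 1_E)\quad\text{a.e.}
\]
\end{corollary}

\begin{proof}
By (ii), $\|D\Phi\|\le2+\eps$ and $\langle D\Phi\,v,v\rangle\ge(1-\eps)|v|^2$ a.e. Mollifying and integrating along segments, we get the bound on $\lip(\Phi)$ and the inequality $|\Phi(x)-\Phi(x')|\ge(1-\eps)|x-x'|$. By \ref{F:homeo}, $\Phi$ is a deformation. It fixes every point outside $Z$, so $\Phi(Z)=Z$.

Write $D\Phi=(\Id+H)(\Id+X)$ with $X=(\Id+H)^{-1}(DV-H)$. Then $\|X\|\le\eps$, and so $\det(\Id+X)\ge(1-\eps)^d$. Finally, $\det(\Id+H)\ge1+\tr H$.
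\end{proof}

We first deal with the boundary. Near $\partial\Omega$, the potential is gradually replaced by a stretch in the normal direction.

\begin{lemma}\label{lem:boundary}
Let $0<\tau\le d_0$ and $0<r\le1$. Let $E\subset\Omega$ be measurable with $|E|<|B_{\tau^2r}|$. There are a Lipschitz field $U$ vanishing outside $\Omega$ and a measurable map $H:\Rd\to\HH$ such that
\[
|U|\le2\tau r,\qquad\|DU-H\|\le\tau\big(1+\|D^2\varrho\|_\infty\big)\ \text{ a.e.},\qquad\tr H\ge1\ \text{ a.e. in }E.
\]
\end{lemma}

\begin{proof}
Choose an open set $G\supset E$ with $|G|<|B_{\tau^2r}|$. Let $\psi$ be given by Theorem \ref{thm:potential} with $R=\tau^2r$. For $s\ge0$ put
\[
\alpha(s)=\min\Big\{\frac{s}{\tau r},1\Big\},\qquad\beta(s)=\int_0^s\big(1-\alpha(s')\big)\,ds'\le\frac{\tau r}2.
\]
Set $U=0$ and $H=0$ outside $\Omega$. Inside $\Omega$ set
\[
U=\alpha(\varrho)\nabla\psi+\beta(\varrho)\nabla\varrho,\qquad H=\alpha(\varrho)D^2\psi+\big(1-\alpha(\varrho)\big)\nabla\varrho\otimes\nabla\varrho.
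\]
Then $U$ is continuous and $|U|\le2\tau r$. Almost everywhere in $\Omega$,
\[
DU-H=\alpha'(\varrho)\,\nabla\psi\otimes\nabla\varrho+\beta(\varrho)D^2\varrho.
\]
This gives the bound on $\|DU-H\|$, and $U$ is Lipschitz by \ref{F:glue}. Wherever $\alpha(\varrho)<1$ we have $\varrho<d_0$, and hence $|\nabla\varrho|=1$ by \eqref{eq:rho}. So $H$ is a convex combination of elements of $\HH$, whose traces are at least one a.e. in $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
If $|E|=0$, take $Z=\emptyset$, $V=0$ and $H=0$. Otherwise put
\[
C_1=\max\big\{1/d_0,\ 1+\|D^2\varrho\|_\infty+2C_d^2\big\},\qquad\tau=\eps/C_1,\qquad C_0=12^dC_1^{2d}\max\{1,|B_1|^{-1}\}.
\]
Let $Z'$ be the union of all open balls $B$ with $|E\cap B|>4^{-d}\tau^{2d}|B|$. By the density theorem, $Z'$ contains almost all of $E$. By the Vitali covering lemma and the assumption on $|E|$,
\[
|Z'|\le12^d\tau^{-2d}|E|\le\min\big\{C_0\,\eps^{-2d}|E|,\ |B_1|\big\}.
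\]

Apply \ref{F:whitney} to $Z'$. Since $B^j\subset Z'$, we have $r_j\le1$. The ball $B(x_j,3r_j)$ is not contained in $Z'$, so
\[
|E\cap B^j|\le4^{-d}\tau^{2d}|B_{3r_j}|<|B_{\tau^2r_j}|.
\]
Let $U_j,H_j$ be given by Lemma \ref{lem:boundary} for the set $E\cap B^j$ and $r=r_j$. Define
\[
V=\sum_j\eta_jU_j,\qquad H=\sum_j\eta_jH_j,\qquad Z=Z'\cap\Omega.
\]
Then $V=0$ outside $Z$. The map $H$ takes values in $\HH$ and satisfies (iii). For $x\in B^j$ we have $r_j\le\dist(x,\Rd\setminus Z')$, and hence
\[
|V(x)|\le2\tau\min\big\{1,\dist(x,\Rd\setminus Z')\big\}.
\]
In particular, $V$ is continuous and $|V|\le\eps$. Almost everywhere in $Z'$,
\[
\|DV-H\|\le\sum_j\eta_j\|DU_j-H_j\|+\sum_j|U_j||\nabla\eta_j|\le\tau\big(1+\|D^2\varrho\|_\infty+2C_d^2\big)\le\eps.
\]
By \ref{F:glue}, $V$ is Lipschitz and (ii) also holds outside $Z'$.
\end{proof}

\section{Solution of the Jacobian inequality}\label{sec:JI}

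\subsection{Data that are large only on a small set}

We first prove a perturbative form of Theorem \ref{thm:main}, which comes with estimates. For measurable $w\ge0$ and $p\ge1$ put
\[
M_p(w)=\int_{\{w>1\}}w^p\log^a(e+w)\,dx.
\]

\begin{proposition}\label{prop:small}
Let $a>2d$ and $0<\delta<1$. There is $\eta=\eta(\Omega,a,\delta)>0$ such that, for every measurable $w:\Omega\to[0,\infty)$ with $M_1(w)\le\eta$, there is a deformation $\phi\in W^{1,1}(\Omega;\Rd)$ satisfying:
\begin{enumerate}[label=(\roman*)]
\item $\det D\phi\ge(1-\delta)\max\{w,1\}$ a.e. in $\Omega$;
\item $\lip(\phi^{-1})\le(1-\delta)^{-1/d}$, and $|\phi(A)|=\int_A\det D\phi\,dx$ for Borel $A\subset\Omega$;
\item $\int_\Omega\|D\phi-\Id\|^p\,dx\le C(\Omega,a,\delta,p)\,M_p(w)$ for every $p\in[1,\infty)$;
\item $\lip(\phi)\le2(1-\delta)^{-1/d}\max\{\|w\|_\infty,1\}$.
\end{enumerate}
\end{proposition}

The levels of $w$ are treated in increasing order, and each new map is applied in the deformed configuration. This order makes the compositions converge uniformly, even when $p\le d$.

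\begin{proof}
For $k\ge0$ let $\eps_k=\kappa(k+1)^{-a/(2d)}$. This sequence is summable, so we can fix $\kappa\in(0,\frac12]$ such that
\[
L:=\prod_{k\ge0}(1-\eps_k)^{-1}\le(1-\delta)^{-1/d}.
\]
Put $\lambda_k=\prod_{j<k}(1-\eps_j)^d$, so that $1-\delta\le\lambda_k\le1$. On the set $\{w>2^k\}$ we have $k+1\le3\log(e+w)$. Summing a geometric series gives
\begin{equation}\label{eq:levels}
\sum_{k\ge0}(k+1)^a\,2^{kp}\,|\{w>2^k\}|\le2\cdot3^aM_p(w)\qquad\forall\,p\ge1.
\end{equation}
We choose $\eta=\kappa^{2d}/(4\cdot3^aC_0)$.

\medskip
\noindent\emph{Step 1: the induction.} We construct bi-Lipschitz deformations $\phi_k$ whose Jacobians $J_k=\det D\phi_k$ satisfy
\begin{equation}\label{eq:induction}
J_k\ge\lambda_k\min\big\{\max\{w,1\},\,2^k\big\}\qquad\text{a.e. in }\Omega.
\end{equation}
We start from $\phi_0=\id$. Given $\phi_k$, let
\[
A_k=\{w>2^k\}\cap\{J_k<2^{k+1}\},\qquad E_k=\phi_k(A_k).
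\]
By \eqref{eq:levels} with $p=1$ and the choice of $\eta$,
\[
|E_k|=\int_{A_k}J_k\,dx\le2^{k+1}|\{w>2^k\}|\le\eps_k^{2d}/C_0.
\]
Corollary \ref{cor:map}, applied to $E_k$ and $\eps_k$, gives a map $\Phi_k$ and an open set $Z_k$ with
\begin{equation}\label{eq:Zk}
|Z_k|\le2C_0\kappa^{-2d}(k+1)^a\,2^k\,|\{w>2^k\}|.
\end{equation}
Put $\phi_{k+1}=\Phi_k\circ\phi_k$. Then $J_{k+1}\ge(1-\eps_k)^d(1+\mathbf 1_{A_k})J_k$ a.e. We verify \eqref{eq:induction} for $k+1$ in three cases.
\begin{itemize}
\item[-] If $w\le2^k$, the minimum in \eqref{eq:induction} does not change when $k$ becomes $k+1$.
\item[-] If $w>2^k$ and $J_k\ge2^{k+1}$, then $J_{k+1}\ge(1-\eps_k)^d2^{k+1}\ge\lambda_{k+1}2^{k+1}$.
\item[-] On $A_k$ we have $J_{k+1}\ge2(1-\eps_k)^d\lambda_k2^k=\lambda_{k+1}2^{k+1}$.
\end{itemize}
Corollary \ref{cor:map} also gives
\begin{equation}\label{eq:lips}
\lip(\phi_k)\le L\,2^k,\qquad\lip(\phi_k^{-1})\le L,\qquad\|D\phi_k\|\le L^{d-1}J_k\quad\text{a.e.}
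\end{equation}
The last inequality holds because every singular value of $D\phi_k$ is at least $1/L$.

\medskip
\noindent\emph{Step 2: uniform convergence.} We have $|\phi_{k+1}-\phi_k|\le\eps_k$. So $\phi_k$ converges uniformly to a continuous map $\phi$, equal to the identity outside $\Omega$. By \eqref{eq:lips}, $|\phi(x)-\phi(x')|\ge|x-x'|/L$. Thus $\phi$ is a deformation by \ref{F:homeo}, and $\lip(\phi^{-1})\le L$.

If $w$ is bounded, let $n\ge0$ be the least integer with $\|w\|_\infty\le2^n$. For $k\ge n$ the open set $Z_k$ is empty by \eqref{eq:Zk}. Hence $\phi=\phi_n$, and (iv) follows from \eqref{eq:lips}.

\medskip
\noindent\emph{Step 3: convergence of the derivatives.} Let $N_k=\phi_k^{-1}(Z_k)$. Outside $N_k$ we have $\phi_{k+1}=\phi_k$, and so $D\phi_{k+1}=D\phi_k$ a.e. there. By \eqref{eq:levels} and \eqref{eq:Zk}, $\sum_k|Z_k|<\infty$. Since $|N_k|\le L^d|Z_k|$, almost every $x$ lies in only finitely many sets $N_k$. The sequence $D\phi_k(x)$ is then eventually constant.

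As $\phi_{k+1}(N_k)=\Phi_k(Z_k)=Z_k$, we have $\int_{N_k}J_{k+1}\,dx=|Z_k|$. Using the first and third bounds in \eqref{eq:lips}, we obtain
\[
\int_{N_k}\|D\phi_{k+1}\|^p\,dx\le(L\,2^{k+1})^{p-1}L^{d-1}\int_{N_k}J_{k+1}\,dx=(L\,2^{k+1})^{p-1}L^{d-1}|Z_k|.
\]
Together with \eqref{eq:Zk} and \eqref{eq:levels}, this shows that
\[
g_p:=\sum_{k\ge0}\mathbf 1_{N_k}\|D\phi_{k+1}\|^p\qquad\text{satisfies}\qquad\int_\Omega g_p\,dx\le C\,M_p(w).
\]

Fix $j$. For a.e. $x$, either $x$ lies in no $N_k$ with $k<j$, and then $D\phi_j(x)=\Id$, or else $D\phi_j(x)=D\phi_{k+1}(x)$ for the largest $k<j$ with $x\in N_k$. Since $\|D\phi_j\|\ge1/L$, in both cases
\[
\|D\phi_j-\Id\|^p\le(1+L)^p\,g_p.
\]
For $p=1$, dominated convergence shows that $D\phi_j$ converges in $L^1$. Hence $\phi\in W^{1,1}$ and $D\phi_j\to D\phi$ a.e. Now (iii) follows from the last display, and (i) follows from \eqref{eq:induction}.

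In the same way, $J_j$ is dominated by the integrable function $1+\sum_k\mathbf 1_{N_k}J_{k+1}$. Therefore $\int_\Omega\det D\phi=\lim_j\int_\Omega J_j=|\Omega|$. By \ref{F:area}, $|\phi(A)|\ge\int_A\det D\phi$ for every Borel set $A\subset\Omega$. Adding the same inequality for $\Omega\setminus A$ gives an equality, so both are equalities. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\delta\in(0,1)$ with $\int_\Omega f<(1-\delta)|\Omega|$, and let $\eta$ be given by Proposition \ref{prop:small}. Choose non-negative functions $f_j\in C_c^\infty(\Omega)$ converging to $f$ in $L^1$. Choose also non-zero $\zeta_j\in C_c^\infty(\Omega)$ with $0\le\zeta_j\le1$ and $\zeta_j\to1$ in $L^1$. Define
\[
g_j=1-\zeta_j+c_j\zeta_j+\frac{f_j}{1-\delta},\qquad c_j=1-\frac{\int_\Omega f_j}{(1-\delta)\int_\Omega\zeta_j}.
\]
Then $g_j-1\in C_c^\infty(\Omega)$ and $\int_\Omega g_j=|\Omega|$. The numbers $c_j\le1$ converge to a positive limit. So there is $c>0$ such that, for large $j$,
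\[
(1-\delta)g_j\ge f_j+c.
\]

Let $\Theta_j$ be the diffeomorphism given by \ref{F:moser} for $g_j$, and put
\[
w_j=\frac{f}{(1-\delta)g_j}\circ\Theta_j^{-1}.
\]
A change of variables gives
\[
M_1(w_j)\le\frac1{1-\delta}\int_{\{f-f_j>c\}}f\log^a\Big(e+\frac fc\Big)\,dx.
\]
The integrand is a fixed integrable function, and $|\{f-f_j>c\}|\to0$. We may therefore fix $j$ with $M_1(w_j)\le\eta$. Note that $\eta$ does not depend on $\Theta_j$.

Let $\tilde\phi$ be given by Proposition \ref{prop:small} for $w_j$, and set $\phi=\tilde\phi\circ\Theta_j$. Then
\[
\det D\phi=(\det D\tilde\phi\circ\Theta_j)\,g_j\ge(1-\delta)(w_j\circ\Theta_j)\,g_j=f\qquad\text{a.e.}
\]
The map $\Theta_j$ is smooth and bi-Lipschitz. Hence $M_p(w_j)$ is finite when $f^p\log^a(e+f)$ is integrable, and $w_j$ is bounded when $f$ is. Assertions (i)--(iii) of the theorem follow from (ii)--(iv) of the proposition. \qed

\section{Application to nonlinear elasticity}\label{sec:elastic}

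We correct a test field so that it expands the region where $\det Dy$ is close to $m$. The singular part of the energy can then only decrease in that region.

\begin{proof}[Proof of Theorem \ref{thm:elastic}]
Put $J=\det Dy$. Since the energy is finite, $J>m$ a.e., and all of \ref{F:area} applies to $y$. We have
\[
\Sigma=\Sigma_0-\pi\,\Id,\qquad\Sigma_0=DW_0(Dy)Dy^T,\qquad\pi=-Jh'(J).
\]
By (H1), $\Sigma_0$ is integrable on $\Omega$. Fix $\xi\in C_c^1(D;\Rd)$ and an open set $D'\Subset D$ with smooth boundary that contains the support of $\xi$. It is enough to consider such sets $D'$, since they exhaust $D$.

\medskip
\noindent\emph{Step 1: the corrected field.} For $0<\sigma\le(t_0-m)/2$ let
\[
A_\sigma=\{x\in\Omega_y\,:\,J(x)<m+\sigma\},\qquad E_\sigma=y(A_\sigma)\cap D'.
\]
By \ref{F:area}, $|E_\sigma|\le(m+\sigma)|A_\sigma|$, which tends to zero with $\sigma$. For small $\sigma$ we apply Proposition \ref{prop:field} on $D'$ with $\eps=1/(2d)$. It gives a field $V_\sigma$ that vanishes outside an open set $Z_\sigma\subset D'$ and satisfies
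\[
\|DV_\sigma\|\le2\ \text{ a.e.},\qquad\dive V_\sigma\ge\tfrac12\ \text{ a.e. in }E_\sigma,\qquad\lim_{\sigma\to0}|Z_\sigma|=0.
\]
Let $U=\xi+\Lambda V_\sigma$, where $\Lambda=2+2\|\dive\xi\|_\infty$. Then $\dive U\ge1$ a.e. in $E_\sigma$. For small $t>0$ the map $\id+tU$ is an admissible $\phi$. The competitor $y+tU(y)$ has gradient and Jacobian
\[
F_t=\big(\Id+tDU(y)\big)Dy,\qquad J_t=J\det\big(\Id+tDU(y)\big).
\]

\noindent\emph{Step 2: the one-sided derivative.} Keep $\sigma$ fixed. By (H1), for small $t$,
\[
\Big|\frac{d}{dt}W_0(F_t)\Big|\le C\big(1+W_0(F_t)\big),
\]
with $C$ independent of $x$. By Gronwall's lemma, the quotients $(W_0(F_t)-W_0(Dy))/t$ are dominated by a multiple of $1+W_0(Dy)$.

On $\Omega\setminus A_\sigma$ we have $J_t\ge m+\sigma/2$ for small $t$. By (H2) and continuity, $s|h'(s)|\le K_\sigma(1+h(s))$ for $s\ge m+\sigma/2$. So, on this set, $\pi$ is integrable and the quotients $(h(J_t)-h(J))/t$ are dominated by a multiple of $1+h(J)$.

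Outside $y^{-1}(D')$ we have $DU(y)=0$ a.e. On the remaining set $A=A_\sigma\cap y^{-1}(D')$ we have $\dive U(y)\ge1$ a.e. Hence $J\le J_t\le t_0$ a.e. in $A$, for all $t$ below a threshold independent of $x$. By (H2), both $h(J)-h(J_t)$ and $\pi$ are non-negative on $A$.

Minimality now gives
\[
\int_A\frac{h(J)-h(J_t)}t\,dx\le\int_\Omega\frac{W_0(F_t)-W_0(Dy)}t\,dx+\int_{\Omega\setminus A_\sigma}\frac{h(J_t)-h(J)}t\,dx.
\]
We let $t\to0$, using Fatou's lemma on the left and dominated convergence on the right:
\[
\int_A\pi\,\dive U(y)\,dx\le\int_\Omega\Sigma_0:DU(y)\,dx-\int_{\Omega\setminus A_\sigma}\pi\,\dive U(y)\,dx<\infty.
\]
Since $\dive U(y)\ge1$ on $A$, the function $\pi$ is integrable on $A$. Thus $\Sigma$ is integrable on $y^{-1}(D')$, and the last inequality becomes
\begin{equation}\label{eq:onesided}
\int_{y^{-1}(D')}\Sigma:\big(D\xi(y)+\Lambda\,DV_\sigma(y)\big)\,dx\ge0.
\end{equation}

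\noindent\emph{Step 3: removal of the correction.} The measure $B\mapsto\int_{y^{-1}(B)}|\Sigma|\,dx$ on $D'$ is finite, and it is absolutely continuous by \ref{F:area}. The matrices $DV_\sigma$ are uniformly bounded and vanish a.e. outside $Z_\sigma$, where $|Z_\sigma|\to0$. So the term containing $V_\sigma$ in \eqref{eq:onesided} tends to zero with $\sigma$. We obtain $\int_\Omega\Sigma:D\xi(y)\,dx\ge0$. Replacing $\xi$ by $-\xi$ gives \eqref{eq:equilibrium}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Optimality of the Sobolev exponent}

\begin{example}\label{ex:sharp}
Write $\mathsf d(x)=\dist(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:\mathsf d(x)<t\}$. There is a constant $C_2$ such that $|\Omega_s|\le C_2s$ for all $s>0$, and $|\Omega_t|\ge t/C_2$ for small $t$.

Suppose that $f\ge\lambda>0$ on $\Omega_t$, with $t$ small, and that a deformation $\phi\in W^{1,q}$ solves \eqref{JI}. Put $s=\lambda t/(2C_2^2)$ and $A=\Omega_t\cap\phi^{-1}(\Omega_s)$. By \ref{F:area},
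\[
\lambda|A|\le|\phi(A)|\le C_2s,\qquad\text{and so}\qquad|A|\le\frac t{2C_2}.
\]
Hence $\mathsf d\circ\phi\ge s$ on a subset of $\Omega_t$ of measure at least $t/(2C_2)$. The function $\mathsf d\circ\phi$ vanishes on $\partial\Omega$. Integrating along inner normals and using H\"older's inequality, we find
\[
\frac{\lambda t^2}{4C_2^3}\le\int_{\Omega_t}\mathsf d\circ\phi\,dx\le Ct\int_{\Omega_t}\|D\phi\|\,dx\le C't^{2-1/q}\|D\phi\|_{L^q}.
\]
Thus $\|D\phi\|_{L^q}\ge c\,\lambda\,t^{1/q}$, where $c>0$ depends only on $\Omega$.

Now let $p>1$ and $\lambda(t)=t^{-1/p}\log^{-2}(1/t)$, which is decreasing for small $t$. Take $f=\lambda(\mathsf d)$ on $\Omega_{t_1}$ and $f=0$ elsewhere. For small $t_1$, this function belongs to $L^p$ and satisfies \eqref{eq:slack}. If $q>p$, then $\lambda(t)t^{1/q}\to\infty$ as $t\to0$, so no solution lies in $W^{1,q}$. This completes the proof of Corollary \ref{cor:Lp}.
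\end{example}

\subsection{The potential of a ball}

\begin{example}
For $G=B_r$ with $r<R$, the function $\psi=\omega-\frac12\dist(\cdot,B_r)^2$ has the properties listed in Theorem \ref{thm:potential}. Its gradient is the projection onto $\overline{B_r}$. For $r>R$ no such function exists, because $|\nabla\psi|\le R$ forces every zero of $\id-\nabla\psi$ to lie in $\overline{B_R}\subset G$. The volume threshold in Theorem \ref{thm:potential} therefore cannot be raised.
\end{example}

\subsection{Three-dimensional energies with fast blow-up}

\begin{example}
Let $d=3$, $p>1$, $m>0$ and $\gamma>0$. The polyconvex energies
\[
W(F)=|F|^p+\exp\Big(\frac1{\det F}\Big),\qquad W(F)=|F|^p+\frac1{(\det F-m)^\gamma}
\]
are taken to be $+\infty$ for $\det F\le0$ and for $\det F\le m$, respectively. Both satisfy (H1) and (H2), so Theorem \ref{thm:elastic} applies to them. Neither satisfies \eqref{eq:ball}, as one sees by taking $F$ to be a multiple of the identity whose determinant decreases to the threshold.
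\end{example}

\end{document}
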